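\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\title{Complete Symmetric Varieties and Exceptional Collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The aim of this paper is to construct full exceptional collections on the
complete symmetric varieties of De Concini and Procesi for all the classical
groups, and on the toroidal varieties above them.
These varieties are paved by affine spaces, and a conjecture of Lunts
(\cite{EL}~Conjecture~1.2) predicts that such collections exist.

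Among spherical varieties, the conjecture is known for toric varieties
(\cite{toric}) and for flag varieties (\cite{SvdK}), as well as for
individual examples such as the Cayley Grassmannian (\cite{Guseva}).
Combined with the blow-up formula, these results also cover the varieties
which are known to be iterated blow-ups of flag varieties along simpler
centers: complete collineations, quadrics and skew forms (\cite{Thaddeus}),
and the wonderful compactification of $SO_{2n+1}$ (\cite{Huruguen}).
The constructions of \cite{Huruguen} in types $C$ and $D$ compactify
$Sp_{2n}$ and $SO_{2n}$, and not the adjoint groups.
This matters, because full exceptional collections do not in general pass
to admissible subcategories, so that one cannot simply descend along a finite
or a birational morphism.

We shall instead run a minimal model program on a complete symmetric variety,
allowing the last model to be a stack.
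The canonical divisor does not increase at any step, and so the derived
category of the original variety is assembled from those of the last model and
of the centers.
In this way we prove the conjecture for every complete symmetric variety whose
restricted root system is classical, and for every smooth projective toroidal
embedding which maps to such a variety with connected fibers
(Theorem~\ref{main}).
For example, all smooth projective toroidal compactifications of $GL_n$,
$PSp_{2n}$ and $PSO_{2n}$ have full exceptional collections.
We do not prove the conjecture for all spherical varieties.
Among the irreducible complete symmetric varieties, all the infinite series
are settled, and twelve varieties attached to exceptional groups remain
(Remark~\ref{remain}).

In \S 2, we state the theorem and recall the results which we use.
In \S 3, we describe the last models.
They are flag varieties or their quotient stacks by involutions, and we show
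that they have full exceptional collections (Theorem~\ref{model}).

In \S 4, we prove that a complete symmetric variety reaches its last model
through smooth blow-downs, at most one standard flip, and at most two
contractions to quotient singularities of order $2$
(Theorem~\ref{wonderful}).
In \S 5, we deduce the toroidal case from a relative version of the theorem
of \cite{toric} (Theorem~\ref{relative}).

We work over $\mathbb{C}$, and write $D(X) = D^b(\text{Coh}(X))$.

\section{Exceptional collection conjecture}

We fix the notation on symmetric varieties (\cite{DP},
\cite{Timashev}~\S 26).

\begin{Defn}
Let $G$ be a connected reductive group with an involution $\theta$, and
$\hat H \subset G$ the inverse image of the subgroup of $\theta$-fixed points
of the adjoint group.
A {\em symmetric space} is a quotient $G/H$ such that
$(G^{\theta})^0 \subset H \subset \hat H$.
The group $\hat H/H$ is diagonalizable, and $G/\hat H$ is called the
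{\em adjoint} symmetric space.

Let $A$ be a torus which is maximal among those on which $\theta$ is the
inversion, and $T$ a maximal torus containing $A$.
The non-zero characters $\beta - \theta(\beta)$, for the roots $\beta$, form
the {\em restricted root system} $R$, which may be non-reduced.
Let $\alpha_1, \dots, \alpha_n$ be its simple roots.
The space $G/\hat H$ is a product of {\em irreducible} factors, one for each
irreducible component of $R$.

The {\em colors} of a normal equivariant embedding of $G/H$ are the closures of
the prime divisors of $G/H$ which are stable under a fixed Borel subgroup.
The embedding is {\em toroidal} if no color contains a $G$-orbit.
The smallest complete toroidal embedding $X$ of $G/\hat H$ is called the
{\em complete symmetric variety}, or the {\em wonderful compactification}.
\end{Defn}

A smooth projective spherical variety has only finitely many $T$-fixed points,
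hence a paving by affine spaces.
Thus the following is a case of the conjecture of Lunts:

\begin{Conj}\label{conj}
Every smooth projective spherical variety has a full exceptional collection.
\end{Conj}

\begin{Thm}\label{main}
Let $G/H$ be a symmetric space which satisfies the following conditions.

(a) Each irreducible factor of $G/\hat H$ either has a restricted root system
of type $A$, $B$, $C$, $D$ or $BC$, or is $G_2/SO_4$.

(b) The group $\hat H/H$ is connected.

Then every smooth projective toroidal embedding of $G/H$ has a full
exceptional collection.
\end{Thm}

\begin{Expl}
(1) The condition (b) is trivially satisfied by the complete symmetric
varieties.
The condition (a) holds whenever the simple factors of $G$ are classical.
It also holds for the exceptional spaces EIII, EIV, EVII, FII and G in the
list of Cartan.

(2) A connected reductive group $G_0$ is a symmetric space under
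$G_0 \times G_0$.
Here $R$ is the root system of $G_0$, and $\hat H/H$ is its center.
So the theorem applies if the center is connected and there is no exceptional
simple factor.
If $G_0$ is a torus, then we recover the theorem of \cite{toric} for smooth
projective toric varieties.
\end{Expl}

We shall use the following properties of the complete symmetric variety $X$
(\cite{DP}~\S\S 2--5 and \S 8).
Let $x_0$ be the base point of the open orbit.

\vskip 1pc

(W1) $X$ is smooth and projective, and the complement of the affine open
orbit is a simple normal crossing divisor $D_1 + \dots + D_n$.
The orbit closures are the $X_J = \bigcap_{j \notin J} D_j$ for
$J \subset \{1, \dots, n\}$.
If a cocharacter $\lambda$ of $A$ is conjugate under the Weyl group of $R$ to a
positive multiple of the $i$-th fundamental coweight, then
$\lim_{t \to \infty} \lambda(t)x_0$ belongs to the open orbit of $D_i$.

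(W2) The $\mathbb{Q}$-divisors $\omega_j$ defined by
$D_i = \sum_j \langle \alpha_i, \alpha_j^{\vee} \rangle \omega_j$ are
semi-ample, and their sum is ample.

(W3) We have $X_J \cong G \times_{P_J} X(J)$, where $P_J$ is a parabolic
subgroup and $X(J)$ is a complete symmetric variety with simple restricted
roots $\alpha_j$ ($j \in J$), whose boundary divisors are cut out by the $D_j$.
The divisor $\sum_{j \notin J} \omega_j$ is $\mathbb{Q}$-linearly equivalent on
$X_J$ to the pull-back of an ample $\mathbb{Q}$-divisor on $G/P_J$.
Consequently, $\omega_j$ restricts to the class of the same name on $X(J)$ if
$j \in J$, and to zero otherwise.

(W4) If $R$ is of type $A_n$, then each of $\omega_1$ and $\omega_n$ is the
pull-back of the hyperplane class by a birational morphism
$X \to \mathbb{P}^N$, where $N \ge 2$.

\vskip 1pc

In (W4), if $n = 1$, then $X = \mathbb{P}^N$ and $D_1$ is a quadric.
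If $n \ge 2$, then the two morphisms go to $\mathbb{P}(V)$ and
$\mathbb{P}(V^*)$, where $V$ is the space of symmetric or of all matrices of
size $n+1$, the space of skew matrices of size $2n+2$, or the exceptional
Jordan algebra.

We shall also use the following results on derived categories.
All the varieties in these statements are smooth and projective.

\vskip 1pc

(D1) Every flag variety $G/P$ has a full exceptional collection (\cite{SvdK}).

(D2) If $Y' \to Y$ is the blow-up along a center $B$ of codimension $c$, then
$D(Y')$ has a semi-orthogonal decomposition into $D(Y)$ and $c-1$ copies of
$D(B)$ (\cite{Orlov}).

(D3) Let $Z \subset Y$ be the projectivization $p: Z \to B$ of a vector bundle
of rank $N+1$, with normal bundle $\mathcal{O}(-1) \otimes p^*V'$ for a bundle
$V'$ of rank $l+1 \le N+1$.
Let $Y^+$ be the standard flip, which replaces $Z$ by a $\mathbb{P}^l$-bundle
over $B$.
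Then $D(Y)$ has a semi-orthogonal decomposition into $D(Y^+)$ and $N-l$ copies
of $D(B)$ (\cite{BO}, \cite{BFR}).

(D4) Let $\iota$ be an involution of $M$ whose fixed locus $F$ has pure
codimension $c \ge 2$, and let $\tilde M = (\text{Bl}_F M)/\iota$.
Then $D(\tilde M)$ has a semi-orthogonal decomposition into $D([M/\iota])$ and
$c-2$ copies of $D(F)$ (\cite{KPS}~Theorem~B; the embedding of $D([M/\iota])$
is locally a case of \cite{logcrepant}~Theorem~4.2).

(D5) If a connected linear algebraic group with torsion free fundamental group
acts on $Y$, then every exceptional object on $Y$ comes from the equivariant
derived category (\cite{Polishchuk}~Lemma~2.2).

\vskip 1pc

The following consequence is standard (cf. \cite{Samokhin}).

\begin{Lem}\label{bundle}
Let a parabolic subgroup $P \subset G$ act on a smooth projective variety $Y$.
If $Y$ has a full exceptional collection, then so does $G \times_P Y$.
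\end{Lem}

\begin{proof}
We may assume that $G$ is semisimple and simply connected, so that (D5) applies
to $P$.
We obtain objects $e_i$ on $G \times_P Y$ which restrict to a full exceptional
collection on each fiber of $p: G \times_P Y \to G/P$.
By base change, $Rp_*R\mathcal{H}om(e_i,e_j)$ is $\mathcal{O}$ for $i = j$ and
$0$ for $i > j$.
So the $p^*D(G/P) \otimes e_i$ are semi-orthogonal copies of $D(G/P)$.
An object orthogonal to all of them vanishes on each fiber, hence is zero.
We conclude by (D1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Flag varieties with involutions}

We number the simple roots of a classical root system in the usual way, so that
$\alpha_i = \epsilon_i - \epsilon_{i+1}$ for $i < n$, and $\alpha_n$ is
$\epsilon_n$ in types $B_n$ and $BC_n$, $2\epsilon_n$ in type $C_n$, and
$\epsilon_{n-1} + \epsilon_n$ in type $D_n$.
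A system $B_2 = C_2$ is given the name under which it appears in the proof
below.
The varieties $M$ in the following theorem are classical (cf. \cite{Ruzzi}).

\begin{Thm}\label{model}
Let $G/\hat H$ be an irreducible adjoint symmetric space such that $R$ is of
type $B_n$ or $C_n$ ($n \ge 2$), $D_n$ ($n \ge 4$), or $BC_n$ ($n \ge 1$).
We take $G$ to be simply connected.
Then there are a flag variety $M$ of a larger group, an action of $G$ on $M$,
and a $G$-equivariant automorphism $\iota$ of $M$ with the following
properties.

(1) $\iota$ is the identity in types $B$ and $BC$.
In types $C$ and $D$, it is an involution whose fixed locus $F$ has pure
codimension at least $2$.

(2) $M$ has an open orbit $M^0$ with $M^0/\iota \cong G/\hat H$, and its
complement is an ample prime divisor.

(3) The rational map $M \dashrightarrow X$ sends this divisor onto $D_1$.

(4) In types $C$ and $D$, the stack $[M/\iota]$ has a full exceptional
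collection.
\end{Thm}

\begin{proof}
Let $\lambda$ be a cocharacter of $A$ on which exactly one of the $\epsilon_i$
is non-zero.
It is conjugate to a positive multiple of the first fundamental coweight.
Let $m_0 \in M^0$ be a point above $x_0$.
For (3), it is sufficient to check that $\lim_{t \to \infty} \lambda(t)m_0$
lies in an orbit of codimension $1$.
Indeed, the equivariant rational map $M \dashrightarrow X$ is defined along such
an orbit, and sends it onto the open orbit of $D_1$ by (W1).

By the classification of symmetric spaces (\cite{Timashev}~\S 26), there are
four cases.
We check (1), (2) and (3) in each of them.

\vskip 1pc

(i) {\em Types BDI and CII}.
Let $V$ be a space of dimension $e(n+q)$, where $n \le q$, with a
non-degenerate form which is symmetric if $e = 1$ and skew if $e = 2$.
Then $R$ is of type $B_n$ or $BC_n$, respectively, if $n < q$, and of type
$D_n$ or $C_n$ if $n = q$.
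We put $M = \text{Gr}(en, V)$, and $\iota(U) = U^{\perp}$ if $n = q$.
The open orbit consists of the non-degenerate subspaces, and $G/\hat H$ is the
space of unordered pairs $\{U, U^{\perp}\}$ of them.

The subspaces whose radical has dimension $e$ form one orbit by the theorem of
Witt.
It has codimension $1$, and a larger radical occurs only in higher codimension.
The boundary is ample because $M$ has Picard number $1$.
The locus $F$ consists of the $U$ with $U = U^{\perp}$; its codimension is
$n(n+1)/2$ or $n(2n-1)$.

The cocharacter $\lambda$ acts with opposite weights on a dual pair $V_+, V_-$
of isotropic subspaces of dimension $e$, and trivially on their orthogonal
complement.
The subspace $m_0$ is the sum of the graph of an isomorphism $V_+ \to V_-$ and
a non-degenerate subspace of this complement.
The limit has radical $V_+$, as required.

\vskip 1pc

(ii) {\em Groups of types $B$, $C$ and $D$}.
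Let $G_0 = SO(V)$ or $Sp(V)$ be of rank $n$, and let $V^-$ be the space $V$ with
the opposite form.
Let $M$ be the connected component, containing the diagonal, of the variety of
maximal isotropic subspaces $L \subset V \oplus V^-$.
We put $\iota = (1,-1)$ if $\dim V$ is even.
The open orbit consists of the graphs of the elements of $G_0$, and
$M^0/\iota$ is the adjoint group.

A subspace $L$ with $\dim (L \cap V) = j$ is given by two isotropic subspaces
$U_1, U_2 \subset V$ of dimension $j$ and an isometry
$U_1^{\perp}/U_1 \to U_2^{\perp}/U_2$.
These $L$ form a locus of codimension $j^2$.
For $j = 1$ there is only one orbit in $M$; in the orthogonal case, the two
orbits of such data are exchanged by a reflection, which also exchanges the two
families of maximal isotropic subspaces.
The limit of $\lambda(t)m_0$ has $j = 1$, while $F$ is the locus $j = n$.
Again $M$ has Picard number $1$.

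\vskip 1pc

(iii) {\em The Hermitian types AIII, CI, DIII, EIII and EVII}.
Here $\hat H$ is the normalizer of the Levi subgroup $L = P \cap P^-$ of a pair
of opposite maximal parabolic subgroups with abelian unipotent radicals.
We put $M = G/P \times G/P^-$, so that $M^0 = G/L$.
If $P$ and $P^-$ are not conjugate, then $\hat H = L$ and $R$ is of type $BC_n$.
If they are conjugate, then $\hat H/L$ has order $2$, $R$ is of type $C_n$, and
we let $\iota$ exchange the two factors.
Then $F$ is the diagonal.
The boundary cuts each fiber of either projection in its Schubert divisor,
hence is prime and ample.

By the description of $R$ in terms of strongly orthogonal roots, we may take
$\lambda$ in the subgroup $SL_2$ of a long root which is not a root of $L$.
Up to conjugation by $L$, this is the simple root $\beta$ which defines $P$.
The closure of $SL_2 \cdot m_0$ is $\mathbb{P}^1 \times \mathbb{P}^1$, and the
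limit lies on its diagonal.
So it is in the orbit of $(P, s_{\beta}P^-)$, which has codimension $1$.

\vskip 1pc

(iv) {\em Type FII}.
Here $R$ is of type $BC_1$.
The space $F_4/Spin_9$ is the complement of a homogeneous hyperplane section in
the Cayley plane $M = E_6/P_1$, and $M = X$.

\vskip 1pc

It remains to prove (4).
We apply Lemma~\ref{descent} below.
In the case (ii), $\iota$ belongs to a connected semisimple group acting on
$M$, hence fixes each object of a full exceptional collection by (D1) and (D5).
In the case (iii), we take a full exceptional collection $\{e_i\}$ on $G/P$.
Then $\iota$ permutes the objects of the full exceptional collection
$\{e_i \boxtimes e_j\}$, and we add its orbits one at a time.
The case (i) is Lemma~\ref{grass}.
\end{proof}

We note that any subset of a full exceptional collection generates an
admissible subcategory, and that the images of the remaining objects form a
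full exceptional collection of the quotient category, as one sees by mutations.
The next lemma is a simple case of the descent in \cite{Elagin}.

\begin{Lem}\label{descent}
Let $\iota$ be an involution of a smooth projective variety $M$.
Assume that there is a chain
$0 = \mathcal{D}_0 \subset \dots \subset \mathcal{D}_m = D(M)$ of
$\iota$-stable admissible subcategories such that each
$\mathcal{D}_s/\mathcal{D}_{s-1}$ is generated by an exceptional object, or by
an exceptional pair whose members are exchanged by $\iota$ up to shifts.
Then $[M/\iota]$ has a full exceptional collection.
\end{Lem}

\begin{proof}
We identify the quotient with the $\iota$-stable subcategory
$\mathcal{D}_s \cap \mathcal{D}_{s-1}^{\perp}$, and let $e_s$ be one of its
exceptional generators.
For the covering $p: M \to [M/\iota]$, we have
\[
R\text{Hom}(p_*e, p_*e') = R\text{Hom}(e, e') \oplus R\text{Hom}(e, \iota^*e').
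\]
Thus the $p_*e_s$ are semi-orthogonal.
In the first case, we have $\iota^*e_s \cong e_s$, since a bounded complex
cannot be isomorphic to a non-trivial shift of itself.
Then $R\text{Hom}(p_*e_s,p_*e_s)$ is the group algebra of $\mathbb{Z}/2$, and
$p_*e_s$ is a sum of two orthogonal exceptional objects.
In the second case, the complexes $R\text{Hom}(e_s, \iota^*e_s)$ and
$R\text{Hom}(\iota^*e_s, e_s)$ are isomorphic, and one of them vanishes.
So $p_*e_s$ is exceptional.
The resulting collection is full, because any object $a$ on the stack is a
direct summand of $p_*p^*a$.
\end{proof}

The collection of Kapranov is not stable under the duality of the Grassmannian,
but it has a stable filtration.
Our blocks resemble those of \cite{KP}; see also \cite{AS} for outer forms of
flag varieties.

\begin{Lem}\label{grass}
Let $V$ be a space of dimension $2k$ with a non-degenerate symmetric or skew
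form.
Then $M = \text{Gr}(k,V)$ and $\iota(U) = U^{\perp}$ satisfy the assumption of
Lemma~\ref{descent}.
\end{Lem}

\begin{proof}
Let $0 \to U \to V \otimes \mathcal{O} \to Q \to 0$ be the tautological sequence.
We have $\iota^*U \cong Q^*$ and $\iota^*\mathcal{O}(1) \cong \mathcal{O}(1)$.
By \cite{Kapranov}, the Schur powers $\Sigma^{\gamma}U^*$ for the diagrams
$\gamma$ in the $k \times k$ square form a full exceptional collection.
Let $j$ be the side of the largest square contained in $\gamma$, and write
\[
\gamma = (j+\mu_1, \dots, j+\mu_j, j-\nu_{k-j}, \dots, j-\nu_1).
\]
This identifies the $\gamma$ with the triples $(j,\mu,\nu)$ such that
$0 \le j \le k$ and that $\mu$ and the transpose $\nu^t$ are diagrams with at
most $j$ rows and at most $k-j$ columns.
We call $\vert \mu \vert + \vert \nu \vert$ the size of the triple, and put
\[
r(j,\mu,\nu) = \Sigma^{\mu}U^* \otimes \Sigma^{\nu}U \otimes \mathcal{O}(j).
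\]
By the Littlewood-Richardson rule, this bundle is the direct sum of one copy of
$\Sigma^{\gamma}U^*$ and of members of the collection for triples
$(j,\mu',\nu')$ with $\mu' \subsetneq \mu$ and $\nu' \subsetneq \nu$.

We have $\iota^*r(j,\mu,\nu) \cong
\Sigma^{\mu}Q \otimes \Sigma^{\nu}Q^* \otimes \mathcal{O}(j)$.
The Schur complex of the tautological sequence resolves $\Sigma^{\mu}Q$ by sums
of the $\Sigma^{\xi}U$ with $\xi \subset \mu^t$, and $\xi = \mu^t$ occurs exactly
once.
Dually, $\Sigma^{\nu}Q^*$ is resolved by sums of the $\Sigma^{\xi}U^*$ with
$\xi \subset \nu^t$, and $\xi = \nu^t$ occurs exactly once.
Therefore, $\iota^*r(j,\mu,\nu)$ is isomorphic to a shift of
$r(j,\nu^t,\mu^t)$ modulo the members of smaller size.

We enumerate the orbits of the involution
$(j,\mu,\nu) \mapsto (j,\nu^t,\mu^t)$ in an order of non-decreasing size, and let
$\mathcal{D}_s$ be generated by the $\Sigma^{\gamma}U^*$ in the first $s$ orbits.
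This chain has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Wonderful case}

Let $X$ be an irreducible complete symmetric variety which satisfies the
condition (a) of Theorem~\ref{main}.
In type $G_2$, we take $\alpha_1$ to be the long root.
For $0 \le k < n$, let $\phi_k: X \to Y_k$ be the morphism with connected fibers
onto a normal projective variety which is defined by the semi-ample divisor
$\omega_{k+1} + \dots + \omega_n$.
Thus we have morphisms
\[
X = Y_0 \to Y_1 \to \dots \to Y_{n-1}.
\]
We put $r = n-2$ in type $C$, $r = n-3$ in type $D$, and $r = n-1$ otherwise.
In types $C$ and $D$, we write $\tilde M = (\text{Bl}_F M)/\iota$ in the notation
of Theorem~\ref{model}.

\begin{Thm}\label{wonderful}
(1) For $1 \le k \le r$, the variety $Y_k$ is smooth, and $Y_{k-1} \to Y_k$ is
the blow-up along a smooth center of the form
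$G \times_P X(\{k+2, \dots, n\})$.

(2) $Y_r$ is a projective space in type $A$, the flag variety $M$ in types $B$
and $BC$, and the Cayley Grassmannian for $G_2/SO_4$.

(3) In type $C$, we have $Y_r \cong \tilde M$.

(4) In type $D$, there is a standard flip $Y_r \dashrightarrow \tilde M$ which
replaces a $\mathbb{P}^N$-bundle over a flag variety, where $N \ge 2$, by a
$\mathbb{P}^1$-bundle.
\end{Thm}

\begin{proof}
Since the inverse of the Cartan matrix has positive entries, each $\omega_j$ is
effective and its support is the whole boundary.
Since the open orbit is affine, a curve contracted by $\phi_k$ lies in the
boundary.
Hence $\phi_k$ is birational, and is an isomorphism on the open orbit.
For $j > k$, the class $\omega_j$ is semi-ample and trivial on the fibers of
$\phi_k$.
So it descends to a semi-ample class on $Y_k$, which we denote by the same
letter.

We begin with an observation on the orbit closures.
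Assume that $J = J_1 \sqcup J_2$, where $J_1$ is a connected component of the
diagram of $J$, is of type $A$, and has an end vertex $l$.
By (W3) and (W4), we have morphisms
\begin{equation}\label{stratum}
X_J \to Q = G \times_{P_J} (\mathbb{P}^N \times X(J_2))
\to B = G \times_{P_J} X(J_2),
\end{equation}
where the first one is birational and $\omega_l$ is the hyperplane class on
$\mathbb{P}^N$.
A curve on $X_J$ lies in a fiber over $G/P_J$ if and only if the $\omega_j$ for
$j \notin J$ are trivial on it.
Therefore, it is contracted in $B$ if and only if the $\omega_j$ for
$j \notin J_1$ are trivial on it, and it is contracted in $Q$ if and only if
$\omega_l$ is trivial on it in addition.

Next, we describe $Y_{k-1} \to Y_k$ under the assumption that $Y_{k-1}$ is
smooth, where $1 \le k \le n-1$, and $k \le n-2$ in type $D$.
Let $I = \{n-1,n\}$ if $R$ is of type $D$ and $k = n-2$, and $I = \{k+1\}$
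otherwise.
We use (\ref{stratum}) for the complement $J$ of $I$, with
$J_1 = \{1, \dots, k\}$ and $l = k$.
For $i \in I$, we have
\begin{equation}\label{cartan}
D_i = - a\omega_k + \sum_{j > k} \langle \alpha_i, \alpha_j^{\vee} \rangle
\omega_j,
\end{equation}
where $a = 2$ if $R$ is of type $C$ and $k = n-1$, and $a = 1$ otherwise.
Thus $D_i$ is numerically trivial over $Y_{k-1}$.
By the negativity lemma, its image $E_i \subset Y_{k-1}$ is a divisor and
$D_i = \phi_{k-1}^*E_i$.

Let $Z = \bigcap_{i \in I} E_i$ be the scheme theoretic intersection.
Since $R\phi_{k-1*}\mathcal{O}_X = \mathcal{O}_{Y_{k-1}}$, the Koszul complexes
give
\begin{equation}\label{koszul}
\phi_{k-1*}\mathcal{O}_{D_i} = \mathcal{O}_{E_i}, \quad
\phi_{k-1*}\mathcal{O}_{X_J} = \mathcal{O}_Z.
\end{equation}
The morphisms $X_J \to Z$ and $X_J \to Q$ contract the same curves, hence
$Z \cong Q$.
By (\ref{cartan}), each $E_i$ has degree $-a$ on the lines in the fibers of
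$Z \to B$.
If a curve $C \subset Y_{k-1}$ is contracted in $Y_k$, then
$\omega_j \cdot C = 0$ for $j > k$, so that $\omega_k \cdot C > 0$ and
$E_i \cdot C < 0$.
Hence $C \subset Z$.
We conclude that the non-trivial fibers of $Y_{k-1} \to Y_k$ are exactly the
fibers of the $\mathbb{P}^N$-bundle $Z \to B$.

\vskip 1pc

(1) We proceed by induction on $k$.
If $k \le r$, then $Z$ is a divisor and $a = 1$.
By the criterion of Fujiki and Nakano (\cite{FN}), $Y_{k-1}$ is the blow-up of a
complex manifold along a submanifold $B$, with exceptional divisor $Z$.
This manifold is $Y_k$, because $Y_k$ is normal and the two contractions have
the same fibers.

\vskip 1pc

(2) The assertion for type $A$ is (W4).
For $G_2/SO_4$, the variety $X$ has Picard number $2$, so $Y_1$ is a smooth
projective embedding of Picard number $1$.
By the classification in \cite{Ruzzi}, the Cayley Grassmannian is the only such
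embedding (see also \cite{Manivel}).

For the other types, we use the following remark.
Let $Y^{\flat}$ be a normal projective embedding of $G/\hat H$ whose only boundary
divisor $\Delta$ is the strict transform of $D_1$, and assume that $\Delta$ is an
ample $\mathbb{Q}$-Cartier divisor.
Then
\begin{equation}\label{flat}
Y^{\flat} \cong M/\iota.
\end{equation}
Indeed, by Theorem~\ref{model}~(2) and (3), the two sides are isomorphic in
codimension $1$, and $\Delta$ is ample on both.

In types $B$, $BC$ and $C$, the morphism $\phi_{n-1}$ contracts $D_2, \dots, D_n$,
and the ample class $\omega_n$ on $Y_{n-1}$ is a positive multiple of the image
of $D_1$.
So (\ref{flat}) applies to $Y^{\flat} = Y_{n-1}$.
This proves (2).

\vskip 1pc

(3) We put $V = Y_{n-2}$ and $Y^{\flat} = Y_{n-1}$.
We have obtained the following situation.

(*) $\pi: V \to Y^{\flat} \cong M/\iota$ is an equivariant birational morphism
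from a smooth projective variety.
Its exceptional locus is a disjoint union of divisors $E$, each of which is a
projective space bundle over a flag variety of $G$ with normal bundle of degree
$-2$ on the lines of the fibers.
The non-trivial fibers of $\pi$ are the fibers of these bundles.

We claim that (*) implies $V \cong \tilde M$.
The image $\pi(E)$ is a closed orbit.
If $c$ is its codimension, then the fibers of $E$ are $\mathbb{P}^{c-1}$, and the
adjunction formula shows that the log discrepancy of $E$ over $Y^{\flat}$ is
$c/2$.
A divisor whose center has codimension $c$ in a smooth variety has log
discrepancy at least $c$.
Thus the orbit $\pi(E)$ is contained in the singular locus of $M/\iota$, which is
the image of $F$.
Since $\pi$ is an isomorphism elsewhere, the $\pi(E)$ are exactly the components
of this image.

Let $\tilde E \subset \tilde M$ be the exceptional divisor above $\pi(E)$.
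Its log discrepancy is also $c/2$.
Any other divisor with center $\pi(E)$ has a center of codimension at least $2$
on $\tilde M$ which is contained in $\tilde E$.
So its log discrepancy is at least $2 + (c/2 - 1)$.
Therefore, $E$ and $\tilde E$ define the same valuation, and $V$ and $\tilde M$ are
isomorphic in codimension $1$.
The negative of the sum of the exceptional divisors is ample over $Y^{\flat}$ on
both varieties, hence they are isomorphic.

\vskip 1pc

(4) We apply the above description to $k = n-2$.
The exceptional locus of $Y_{n-3} \to Y_{n-2}$ is a $\mathbb{P}^N$-bundle
$Z = E_{n-1} \cap E_n$ over the flag variety $B$.
Its normal bundle is $\mathcal{O}_Z(E_{n-1}) \oplus \mathcal{O}_Z(E_n)$, and both
summands have degree $-1$ on the lines of the fibers.
So we have a standard flip $Y_{n-3} \dashrightarrow V$ over $Y_{n-2}$.
Namely, the exceptional divisor of the blow-up along $Z$ is $Z \times_B Z^+$ for a
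$\mathbb{P}^1$-bundle $Z^+ \to B$, and $V$ is obtained by contracting it to $Z^+$.

The strict transforms $E_{n-1}^+$ and $E_n^+$ on $V$ meet $Z^+$ in two disjoint
sections, and have degree $1$ on its fibers.
It follows that they are disjoint, are smooth along $Z^+$, and are finite over
their images in $Y_{n-2}$.
They are ample over $Y_{n-2}$, hence $V$ is projective.

The divisor $E_{n-1}^+$ is normal by (\ref{koszul}).
The birational morphism $D_{n-1} \to E_{n-1}^+$ contracts exactly the curves on
which $\omega_{n-1} + \omega_n$ is trivial.
By (\ref{stratum}) for $J = J_1 = \{1, \dots, n-2, n\}$ and $l = n$, the divisor
$E_{n-1}^+$ is therefore a projective space bundle over $G/P_J$.
The class $\omega_n$ is the hyperplane class of the fibers, and $\omega_{n-1}$ is
the pull-back of an ample class on the base.
The same holds with $n-1$ and $n$ exchanged.

Since $D_{n-1} - D_n = 2\omega_{n-1} - 2\omega_n$, we can put
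\[
\eta = E_{n-1}^+ + 2\omega_n \sim_{\mathbb{Q}} E_n^+ + 2\omega_{n-1}
\]
on $V$.
The classes $\omega_{n-1}$ and $\omega_n$ come from $Y_{n-2}$ and are semi-ample,
and the two divisors are disjoint.
Hence $\eta$ is semi-ample.
Let $\pi: V \to Y^{\flat}$ be the associated contraction.
On $E_{n-1}^+$, we have $\eta \sim_{\mathbb{Q}} 2\omega_{n-1}$ and
$E_{n-1}^+ \sim_{\mathbb{Q}} 2\omega_{n-1} - 2\omega_n$.
So $\pi$ contracts exactly the curves in the fibers of this bundle, and the
normal degree is $-2$.
The same holds for $E_n^+$.

If a curve $C$ is contained in neither divisor and $\eta \cdot C = 0$, then all of
$E_{n-1}^+$, $E_n^+$, $\omega_{n-1}$ and $\omega_n$ are trivial on $C$.
The last two conditions force $C$ to be a fiber of $Z^+ \to B$, which contradicts
the first two.
Thus $\pi$ has no other exceptional curves.

The only boundary divisor of $Y^{\flat}$ is the strict transform of $D_1$.
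Since $\eta$ is an effective combination of boundary divisors, this divisor is
ample.
So (\ref{flat}) and (*) hold, and $V \cong \tilde M$.
\end{proof}

\begin{Cor}\label{strata}
Let $X$ be a complete symmetric variety which satisfies the condition (a) of
Theorem~\ref{main}.
Then $X$ and all its orbit closures $X_J$ have full exceptional collections.
\end{Cor}

\begin{proof}
The condition (a) is inherited by the $X(J)$.
By Lemma~\ref{bundle}, it is sufficient to consider $X$ itself.
We use induction on $n$, and may assume that $X$ is irreducible by taking
exterior products.

The variety $\tilde M$ has a full exceptional collection by (D4),
Theorem~\ref{model}~(4) and (D1), because the components of $F$ are flag
varieties.
Hence so does $Y_r$ in types $C$ and $D$, by (D3) in the latter case.
In the other types, $Y_r$ has one by (D1), or by \cite{Guseva}~Theorem~1.1, which
gives a full exceptional collection of length $15$ on the Cayley Grassmannian.
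The centers in Theorem~\ref{wonderful}~(1) have full exceptional collections by
the induction hypothesis and Lemma~\ref{bundle}.
We conclude by (D2).
\end{proof}

\begin{Expl}
For the wonderful compactification of a group, the length of the collection
must be the Euler number, which is the square of the order of the Weyl group.

(1) For $PSp_6$, we have $M = \text{LGr}(6,12)$, and $F = \text{LGr}(3,6)^2$ has
codimension $9$.
There is one blow-up, whose center has codimension $4$ and Euler number $576$.
The length is
\[
2 \cdot 64 + 7 \cdot 64 + 3 \cdot 576 = 48^2.
\]

(2) For $PSO_8$, the variety $M$ is the spinor variety of $SO_{16}$, and $F$ has
two components of codimension $16$, each of Euler number $64$.
The flip has $N = 8$ and a base of Euler number $1024$.
The center of the blow-up has codimension $4$ and Euler number $9216$.
The length is
\[
2 \cdot 128 + 14 \cdot 128 + 7 \cdot 1024 + 3 \cdot 9216 = 192^2.
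\]
\end{Expl}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Toroidal case}

We pass to toroidal embeddings by the toric minimal model program of
\cite{toric} over the base $X$.
We express it as a variation of quotients, following \cite{BFK}.

\begin{Defn}\label{datum}
Let $S$ be a smooth projective variety with a simple normal crossing divisor
$D_1 + \dots + D_n$ such that all the {\em strata} $S_I = \bigcap_{i \in I} D_i$,
including $S$, are non-empty and connected.
Let $s_i$ be the canonical section of $\mathcal{O}(D_i)$.
A {\em toric datum} over $S$ consists of line bundles $L_1, \dots, L_N$, a matrix
$(a_{ij})$ of non-negative integers with rows $a_1, \dots, a_n \in \mathbb{Z}^N$,
isomorphisms $\bigotimes_j L_j^{a_{ij}} \cong \mathcal{O}(D_i)$, and a torus $K$
with characters $q_1, \dots, q_N$, subject to the following conditions.

(T1) The map $(a_{ij}): \mathbb{Z}^N \to \mathbb{Z}^n$ is surjective.

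(T2) If $\Gamma = \{m \in \mathbb{Q}^N ; \sum_j m_jq_j = 0\}$, then
$\Gamma \cap \mathbb{Q}_{\ge 0}^N$ is the cone generated by the $a_i$.

The torus $K$ acts with the weights $q_j$ on the variety
\[
W = \{x = (x_j) \in L_1 \oplus \dots \oplus L_N ;\
x^{a_i} = s_i \text{ for all } i\}.
\]
A rational character $\chi$ of $K$ is {\em generic} if it lies in no proper
subspace spanned by some of the $q_j$.
For any $\chi$, let $U_{\chi} \subset W$ be the open set of the points $x$ such
that $\chi$ belongs to the cone generated by the $q_j$ with $x_j \ne 0$.
We put $\mathcal{Y}_{\chi} = [U_{\chi}/K]$.
\end{Defn}

The variety $W$ is smooth of dimension $\dim S + N - n$.
Indeed, the equations with $s_i \ne 0$ have independent derivatives along the
$x_j\partial/\partial x_j$, while those with $s_i = 0$ have zero derivatives along
these fields and independent derivatives along $S$.
The locus where a given set of $d$ coordinates, and no others, vanish has
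codimension $d$.
For $d = 0$, it is a torsor under a connected torus over
$S \setminus \bigcup_i D_i$ by (T1).
So $W$ is irreducible.

\begin{Thm}\label{relative}
Assume that all the strata $S_I$ have full exceptional collections.
Then so does $\mathcal{Y}_{\chi}$, for any toric datum over $S$ and any generic
$\chi$.
\end{Thm}

\begin{proof}
We may assume that $U_{\chi}$ is non-empty, so that the $q_j$ span the space of
rational characters.
We use induction on the pair $(\dim \mathcal{Y}_{\chi}, N)$ in the lexicographic
order, for all $S$ at the same time.
We put $\kappa = \sum_j q_j$, and call a hyperplane spanned by some of the $q_j$ a
wall.

Let $\lambda^{\perp}$ be a wall, where $\lambda$ is a primitive cocharacter with
$\langle \lambda, \kappa \rangle \ge 0$.
Let $\chi_0$ be a general point of the wall, and $\chi_+, \chi_-$ nearby characters
on its positive and negative sides.
Then $U_{\chi_+}$ (resp. $U_{\chi_-}$) is obtained from $U_{\chi_0}$ by removing the
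closed set on which all the coordinates of positive (resp. negative)
$\lambda$-weight vanish.
These closed sets are the repelling and attracting sets of the fixed locus
$Z = U_{\chi_0}^{\lambda}$, and the sum of the weights on the normal bundle of $Z$ is
$\langle \lambda, \kappa \rangle$.
By \cite{BFK}~Theorem~3.5.2 (see also \cite{HL}), there is a semi-orthogonal
decomposition of $D(\mathcal{Y}_{\chi_+})$ into $D(\mathcal{Y}_{\chi_-})$ and
$\langle \lambda, \kappa \rangle$ copies of $D(\mathcal{Z})$, where
$\mathcal{Z} = [Z/(K/\lambda)]$.

Let $J = \{j ; \langle \lambda, q_j \rangle = 0\}$, and let $I$ be the set of $i$ such
that $a_i$ is not supported on $J$.
The columns in $J$, the rows outside $I$ and the torus $K/\lambda$ form a toric
datum over $S_I$.
Indeed, (T1) holds because these rows are supported on $J$.
The condition (T2) holds because a non-negative combination of the $a_i$ which is
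supported on $J$ involves only these rows.
The stack $\mathcal{Z}$ is attached to this datum and to its generic character
$\chi_0$, and
\begin{equation}\label{dim}
\dim \mathcal{Z} = \dim \mathcal{Y}_{\chi} + 1 - (N - \vert J \vert).
\end{equation}
There are two cases.

\vskip 1pc

(1) Assume that $\Gamma$ contains no vector whose coordinates are all positive.
Then $-\kappa$ is not in the cone generated by the $q_j$.
Hence $\mathcal{Y}_{\chi - t\kappa}$ is empty for $t \gg 0$.
After a small perturbation of $\chi$, the ray $\chi - t\kappa$ crosses the walls one
at a time at general points, each time from the positive side to the negative
side.
Since $\vert J \vert < N$, the induction hypothesis applies to each $\mathcal{Z}$ by
(\ref{dim}), and we are done.

\vskip 1pc

(2) Assume that $\Gamma$ contains such a vector.
By (T2), $\Gamma$ is spanned by the $a_i$, and no column of the matrix is zero.
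We shall enlarge the datum so that $S$ itself appears as the coarse space of a
quotient.

We add coordinates $u_1, \dots, u_n$ in trivial line bundles, and replace the
equations by $u_ix^{a_i} = s_i$.
By (T1), there are $b_i \in \mathbb{Z}^N$ with $a_i \cdot b_{i'} = \delta_{ii'}$.
Let $K' = K \times \mathbb{G}_m^n$, where the $i$-th new factor acts with weight $1$ on
$u_i$ and with the weights $-b_i$ on $x$.
Let $p_i$ and $q'_j$ be the weights of $u_i$ and $x_j$.
The relations among them are spanned by
\begin{equation}\label{relation}
p_i + \sum_j a_{ij}q'_j = 0 \quad (1 \le i \le n).
\end{equation}
Thus we have a toric datum, and the $q'_j$ form a basis of the space of rational
characters of $K'$.

Any expression of $p = \sum_i p_i$ as a non-negative combination of the weights has
the form $\sum_i (1+c_i)p_i + \sum_{i,j} c_ia_{ij}q'_j$, where
$\sum_i c_ia_i \ge 0$.
We have $c_i \ge 0$ by (T2) for the original datum and the linear independence of
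the $a_i$.
So all the $p_i$ occur in it.
It follows that, for $\chi' = (\chi,0) + cp$ with $c \gg 0$, the set $U_{\chi'}$ is
defined by the conditions that all $u_i \ne 0$ and that $\chi$ is in the cone of the
$q_j$ with $x_j \ne 0$.
This remains true after a small general perturbation of $\chi'$.
Normalizing the $u_i$ to $1$, we obtain
$\mathcal{Y}_{\chi'} \cong \mathcal{Y}_{\chi}$.

By (\ref{relation}), the sum $\kappa'$ of all the weights satisfies
\[
-\kappa' = \sum_j (\sum_i a_{ij} - 1)q'_j,
\]
and these coefficients are non-negative.
Let $\chi''$ be a general positive combination of the $q'_j$.
We move along the segments from $\chi'$ to $\chi' - t\kappa'$, and then to
$\chi'' - t\kappa'$, where $t \gg 0$.

The first segment crosses walls from the positive side to the negative side.
Since every coordinate occurs in an invariant monomial, the cocharacter of a wall
has non-zero weights on at least two coordinates.
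Hence each $\mathcal{Z}$ has smaller dimension by (\ref{dim}), and the induction
hypothesis applies.
The second segment meets only walls which contain $\kappa'$, and these do not change
the derived category.

The end point is a positive combination of the $q'_j$.
By (\ref{relation}), its open set is the locus where all $x_j \ne 0$, which is a
$\mathbb{G}_m^N$-torsor over $S$.
The homomorphism $K' \to \mathbb{G}_m^N$ is surjective with finite kernel, and every
character of the kernel extends to $K'$.
Therefore, the derived category of the last quotient is an orthogonal sum of finitely
many copies of $D(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be a smooth projective toroidal embedding of $G/H$ with boundary divisors
$\Delta_1, \dots, \Delta_N$.
The projection $G/H \to G/\hat H$ extends to a morphism $f: Y \to X$, which has
connected fibers by (b).
The colors of $Y$ are the pull-backs of those of $X$.
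By Corollary~\ref{strata} and Theorem~\ref{relative}, it is sufficient to prove that
$Y \cong \mathcal{Y}_{\chi}$ for a toric datum over $X$.

Let $\Lambda$ be the lattice of the weights of the rational functions on $G/H$ which are
semi-invariant under the Borel subgroup.
The corresponding lattice of $G/\hat H$ is generated by the $\alpha_i$.
It is saturated in $\Lambda$, because the quotient is the character group of the torus
$\hat H/H$.

We recall the local structure theorem (\cite{Timashev}~\S 29).
The complement $X^0$ of the colors in $X$ is a product of an affine space and
$\mathbb{A}^n$, and the $D_i$ are defined by the coordinates of $\mathbb{A}^n$.
The translates of $X^0$ cover $X$.
We have $f^{-1}(X^0) = X^0 \times_{\mathbb{A}^n} Z$ for a smooth toric variety $Z$ with
character lattice $\Lambda$ and a projective toric morphism $Z \to \mathbb{A}^n$.
The toric divisors of $Z$ correspond to the $\Delta_j$, and the support of its fan is the
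inverse image of the cone of $\mathbb{A}^n$.

The orders along the $\Delta_j$ embed $\Lambda$ in $\mathbb{Z}^N$ as a direct summand,
because the fan has a smooth cone of maximal dimension.
Let $K$ be the torus with character group $\mathbb{Z}^N/\Lambda$, let the $q_j$ be the
images of the basis vectors, and write $f^*D_i = \sum_j a_{ij}\Delta_j$.
The saturation gives (T1), and the description of the support gives (T2).

For $m \in \Lambda$, the divisor $\sum_j m_j\Delta_j$ is linearly equivalent to a
combination of colors, hence is the pull-back of a unique class on $X$.
We obtain a homomorphism $\Lambda \to \text{Pic}(X)$ which sends $a_i$ to
$\mathcal{O}(D_i)$.
We extend it to $\mathbb{Z}^N$, and let the $L_j$ be the images of the basis vectors.
Then the line bundles $\mathcal{O}(\Delta_j) \otimes f^*L_j^{-1}$ define a $K$-torsor on
$Y$.
If we scale the isomorphisms $\bigotimes_j L_j^{a_{ij}} \cong \mathcal{O}(D_i)$ suitably,
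then the canonical sections of the $\mathcal{O}(\Delta_j)$ give a morphism
$g: Y \to [W/K]$ over $X$.

Let $\chi$ be a general ample class on $Z$.
The $L_j$ are trivial on $X^0$, so the restriction of $W$ is
$X^0 \times_{\mathbb{A}^n} \mathbb{A}^N$.
By the quotient presentation of a smooth toric variety (\cite{Cox}), the restriction of
$\mathcal{Y}_{\chi}$ is $X^0 \times_{\mathbb{A}^n} Z$.
All the units on $f^{-1}(X^0)$ are constant.
So $g$ is, over $X^0$, the standard isomorphism onto this open substack up to the action
of a constant element of the torus.
The same argument applies to each translate of $X^0$, with the conjugate Borel subgroup.
Therefore, $g$ induces an isomorphism $Y \cong \mathcal{Y}_{\chi}$.
\end{proof}

\begin{Rem}\label{remain}
(1) The irreducible complete symmetric varieties which are not covered by
Theorem~\ref{main} are the wonderful compactifications of the five exceptional groups,
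and those of the spaces EI, EII, EV, EVI, EVIII, EIX and FI.
The contractions in \S 4 can be started for them too, but we do not know a last model
with a full exceptional collection.

(2) The condition (b) is used to obtain (T1).
Without it, the relative program ends on a ramified covering of $X$ instead of $X$.
This happens for the group $SL_n$.
We do not treat these embeddings, or the non-toroidal ones other than those which occur
in Theorem~\ref{wonderful}.
\end{Rem}

\end{document}
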